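\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{quest}[dfn]{Question}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\hg{\widehat{\mathfrak{g}}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\aug{\operatorname{aug}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}

\title{Logarithms of loops on surfaces
and their applications to generalized Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a linear relation among logarithms of loops on a surface forces
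relations among the powers of each loop. As applications, we prove the conjecture that
a generalized Dehn twist is realized by a diffeomorphism only if its curve is homotopic
to a power of a simple closed curve, classify the realizable twists along weighted systems
of curves, and prove a conjecture of Kawazumi and Kuno on the Turaev cobracket.
\end{abstract}

\section{Introduction}

A Dehn twist is defined by cutting a surface along a simple closed curve. Its
action on the completed group ring of the fundamental group, however, is given by a formula which makes
sense for every closed curve. Let $S$ be an oriented surface, $C$ a loop on $S$,
and $c\in\pi_1(S)$ a representative of $C$. Put
$$L(C)=\Big|\frac12(\log c)^2\Big|,\qquad t_C=\exp\sigma(L(C)).$$
Here $L(C)$ lies in the completed Goldman Lie algebra, and $\sigma$ is the action of
this Lie algebra on paths. Kawazumi and Kuno \cite{KK1} \cite{KK2}, and Massuyeau and
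Turaev \cite{MT}, showed that $t_C$ is the usual Dehn twist when $C$ is simple.
For arbitrary $C$ it is called the {\it generalized Dehn twist} along $C$.

Kuno \cite{Ku} asked whether $t_C$ can be realized by a diffeomorphism when $C$ is not
homotopic to a power of a simple closed curve. It is conjectured that it cannot; see
\cite{KMT} \S 3. The case of a figure eight was settled in \cite{Ku} \cite{KK2}.
The most general earlier result we know of is \cite{KK3} Theorem 4.3.1: if $\partial S\neq\emptyset$ and $C$ is
a non-simple generic immersion whose regular neighborhood is $\pi_1$-injective in $S$, then $t_C$
is not realized. Such a loop has at most $|\chi(S)|$ double points. On a given surface that
theorem therefore concerns finitely many orbits of loops under the mapping class group.

In this paper we prove the conjecture for all loops and all surfaces of finite type,
closed ones included (Corollary \ref{single}). More generally, let
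$$u=a_1L(C_1)+\cdots+a_rL(C_r),\qquad a_i\in\Q\setminus\{0\},$$
where the $C_i$ are distinct unoriented free homotopy classes, none of which is a proper power or
surrounds a puncture. Assume that $\exp\sigma(u)$ converges. Our main result
(Theorem \ref{main}) states that {\it $\exp\sigma(u)$ is realized by a diffeomorphism
if and only if the $C_i$ are simple and mutually disjoint and the $a_i$ are integers}.

The obstruction used in \cite{KK3} comes from self intersections. It is shown there that, on a compact
surface with boundary, the realizability of $t_C$ implies $\delta L(C)=0$, where $\delta$ is the
Turaev cobracket. Conjecture 4.2.4 of \cite{KK3} predicts that this equation holds only for powers of
simple closed curves. We prove this conjecture as well, in the stronger form that
{\it $\delta u=0$ if and only if every $C_i$ is simple} (Theorem \ref{cobracket}).
As a consequence, on a compact surface with boundary the failure of realizability is already
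visible in a nilpotent quotient (Corollary \ref{finite}), and we can decide which
combinations of null-homologous loops lie in the closed span of the Johnson image (Corollary \ref{johnson}).

Before completion, much is known about brackets and cobrackets. Chas \cite{Ch} found
non-simple loops, not proper powers, with zero cobracket; see \cite{CKa} for recent work on such cancellations. On the
other hand, Chas and Krongold \cite{CKr} proved that on a surface with boundary $\delta|c^3|=0$ characterizes the powers of
simple curves, and Chas and Gadgil \cite{CG} recovered intersection numbers from
brackets of high powers. These results rest on a comparison of conjugacy classes, term by term.
They do not apply to $L(C)$, since conjugacy classes do not form a basis of the completion.
Our main tool (Theorem \ref{transfer}) removes this difficulty. We evaluate
a relation on representations $\pi_1(S)\to GL_n(\C)$ near the trivial one and continue it analytically.
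When $n$ is a large prime, the monodromy of the logarithms of the eigenvalues is large enough
to separate the loops $C_i$ from one another and to replace $\log c_i$ by any power of $c_i$.

The study of loops through their traces goes back to Goldman \cite{Go2}, and letting
$n$ grow in order to return from traces to loops is an idea found in Etingof \cite{Et}.
The use of a division algebra to control the eigenvalues of a word is borrowed from Borel \cite{Bo}.
The results on surface groups that we quote are stated in the Appendix as (A1)--(A7).

\tableofcontents

\section{The completed Goldman-Turaev Lie bialgebra}
\label{sec:GT}

Let $S$ be a connected oriented surface, obtained from a compact one by removing finitely many
(possibly no) interior points. The boundary may be empty. We assume $\chi(S)<0$, since otherwise every
loop is homotopic to a power of a simple one. Thus $\pi:=\pi_1(S)$ is a free group of
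rank at least two, or the group of a closed surface of genus at least two.

\subsection{Loops and their logarithms}

Let $\aug\colon\Q\pi\to\Q$ be the augmentation and $I$ its kernel. Let $\g$ be the $\Q$-vector
space with basis the non-trivial conjugacy classes of $\pi$, and $|\ |\colon\Q\pi\to\g$ the projection,
so that $|1|=0$. The Goldman bracket \cite{Go2} and the Turaev cobracket $\delta$ \cite{Tu} make $\g$ a
Lie bialgebra. The subspaces $\g(N):=|I^N|$ satisfy
$$[\g(M),\g(N)]\subset\g(M+N-2),\qquad
\delta\g(N)\subset\sum_{p+q=N-2}\g(p)\otimes\g(q).$$
See \cite{KK3} \S 3. (The case $\partial S=\emptyset$ follows by removing a disk.) Hence both operations
extend continuously to $\hg:=\varprojlim\g/\g(N)$.

If an unoriented loop $C$ is represented by $c\in\pi$, then
$L(C):=|\frac12(\log c)^2|\in\hg$ depends only on the free homotopy class of $C$, and $L(C^m)=m^2L(C)$.
We call $c$ and $C$ {\it indivisible} if $c$ is neither trivial nor a proper power.

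\begin{dfn}
{\rm A {\it reduced combination} is an expression $u=\sum_{i=1}^r a_iL(C_i)$, where $r\ge1$,
$a_i\in\Q\setminus\{0\}$, and $C_1,\dots,C_r$ are distinct indivisible unoriented free homotopy classes.
We write $c_i\in\pi$ for a representative of $C_i$.}
\end{dfn}

Every non-zero linear combination of elements $L(C)$ can be written in this form.

Fix a complete hyperbolic metric without cusps on the interior of $S$. Every non-trivial element of $\pi$
then acts on the hyperbolic plane as a translation along an axis. If $c$ is indivisible with axis $A$,
the stabilizer of $A$ is $\langle c\rangle$, and for $x\notin\langle c\rangle$ the lines $A$ and $xA$ have no
common end point. We say that indivisible classes $C$ and $D$ {\it cross} if some lifts of their
geodesics meet transversally. So $C$ crosses itself exactly when it has no simple
representative, and distinct classes do not cross exactly when they have disjoint representatives.
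We call $C$ {\it peripheral} if it is the class of a boundary component or of a small circle around a puncture.
Peripheral classes cross nothing. Any other indivisible class crosses some indivisible class,
namely itself or a simple closed curve.

\subsection{The bracket and the cobracket of a power series}

For $g\in\Q[[s-1]]$, set $g[s,t]:=(g(s)-g(t))/(s-t)\in\Q[[s-1,t-1]]$. For $c\in\pi$,
$v\in\Q\pi$ and $w\in\Q\pi\otimes\Q\pi$, set
$$\Phi_{c,v}(g):=|g(c)v|\in\hg,\qquad
\Psi_{c,w}(g):=(|\ |\widehat\otimes|\ |)\big(g[c\otimes1,1\otimes c]\,w\big)\in\hg\widehat\otimes\hg .$$
If $g$ is a polynomial, we regard these as elements of $\g$ and $\g\otimes\g$.

\begin{lem}
\label{formulas}
Let $c,d\in\pi$ be indivisible, and $C,D$ their classes.
\begin{enumerate}
\item There are conjugates $d_1,\dots,d_N$ of $d$, no two of which are conjugate by a power of $c$,
and signs $\epsilon_\nu$, such that $v=\sum_\nu\epsilon_\nu d_\nu$ satisfies
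$$\big[|f(c)|,|d|\big]=\Phi_{c,v}(sf'(s))\quad\text{for all }f\in\Q[[s-1]].$$
We have $N=0$ if and only if $C$ and $D$ do not cross.
\item There are $x_1,\dots,x_M\in\pi\setminus\langle c\rangle$ with distinct double cosets
$\langle c\rangle x_e\langle c\rangle$, and signs $\epsilon_e$ with sum zero, such that
$w=\sum_e\epsilon_e\,x_e\otimes cx_e^{-1}$ satisfies
$$\delta|f(c)|=\Psi_{c,w}(sf'(s))\quad\text{for all }f\in\Q[[s-1]].$$
We have $M=0$ if and only if $C$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
By linearity and continuity we may assume $f=s^k$, $k\ge1$. We compute with small generic perturbations of
geodesics. Let $A$ be the axis of $c$.

1. Let $d_1,\dots,d_N$ represent, modulo conjugation by $\langle c\rangle$, the conjugates of $d$ whose axes meet
$A$ transversally. They correspond to the crossings of the two closed geodesics. (If $C=D$, push one
copy slightly to the side.) Each of them gives $k$ crossings of $c^k$ with $d$, with the same sign $\epsilon_\nu$ and the
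same loop product $|c^kd_\nu|$. Thus $[|c^k|,|d|]=k\sum_\nu\epsilon_\nu|c^kd_\nu|$.

2. Parametrize $A$ by $\alpha\colon\mathbb{R}\to A$ with $\alpha(t+1)=c\,\alpha(t)$. The ordered self crossings of the closed
geodesic are the pairs $e=(t_1,t_2)$ with $0\le t_1<1$ and $t_1<t_2<t_1+1$ such that $\alpha(t_2)=x_e\alpha(t_1)$
for some $x_e\in\pi$. Clearly $x_e\notin\langle c\rangle$. As $A\cap x_eA$ is a single point, the double coset of $x_e$ determines
$t_1$ and $t_2$ modulo $\Z$, hence determines $e$. Let $\epsilon_e$ be the sign of the crossing.
Exchanging the two branches reverses it, so $\sum_e\epsilon_e=0$.

Represent $c^k$ by $k$ parallel strands, closed up by means of $k-1$ extra crossings. The extra crossings contribute
$\pm\sum_{j=1}^{k-1}(|c^j|\otimes|c^{k-j}|-|c^{k-j}|\otimes|c^j|)=0$.
Each $e$ gives the $k^2$ ordered crossings $(t_1+m,t_2+m+j)$, $0\le m,j\le k-1$, and such a crossing
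splits the loop into $|c^jx_e|$ and $|c^{k-j}x_e^{-1}|$. Therefore
\begin{equation}
\label{deltapower}
\delta|c^k|=k\sum_e\epsilon_e\sum_{j=0}^{k-1}|c^jx_e|\otimes|c^{k-j}x_e^{-1}|=\Psi_{c,w}(ks^k).
\end{equation}
\end{proof}

For $f=\frac12(\log s)^2$ we have $sf'(s)=\log s$, and so
\begin{equation}
\label{Lformulas}
[L(C),|d|]=\Phi_{c,v}(\log),\qquad \delta L(C)=\Psi_{c,w}(\log).
\end{equation}

\subsection{High powers}

The next lemma is a form of the argument by which cancellation is excluded in \cite{CG}.

\begin{lem}
\label{long}
Let $c\in\pi$ be indivisible and $x,y\in\pi$. The translation length of $c^jx$ tends to infinity
as $j\to\infty$. If $j$ and $l$ are sufficiently large and $c^jx$ is conjugate to $c^ly$, then these
two elements are conjugate by a power of $c$.
\end{lem}

\begin{proof}
Let $A$ be the axis of $c$, let $c^+$ and $c^-$ be its attracting and repelling end points, and fix $o\in A$.
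Let $z\in\{x,y\}$. Since $zc^+\ne c^-$, the fixed points of $c^jz$ converge to the two distinct
points $c^+$ and $z^{-1}c^-$. Hence for large $j$ the axis of $c^jz$ contains a point $b$ at bounded distance from $o$.
Then $c^jzb$ is at bounded distance from $c^jo$. By convexity, the segment $J(j,z):=[b,c^jzb]$ lies in the
$R$-neighborhood of $A$, with $R$ independent of $j$. Its length is the translation length of $c^jz$,
and tends to infinity.

Suppose $hc^jxh^{-1}=c^ly$, and let $\ell$ be the translation length of this element. Both $hJ(j,x)$ and
$J(l,y)$ are segments of length $\ell$ on its axis. After multiplying $h$ on the left by a power of $c^ly$, we may assume they
share a segment of length at least $\ell/2$. This segment is within distance $R$ of both $A$ and $hA$.
Only finitely many double cosets $\langle c\rangle h\langle c\rangle$ have $A$ and $hA$ at distance at most $2R$.
For each of them other than $\langle c\rangle$, the $R$-neighborhoods of $A$ and $hA$ have bounded intersection.
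Thus $h\in\langle c\rangle$ once $\ell$ is large.
\end{proof}

\section{Relations among logarithms}
\label{sec:log}

Throughout this section $c_1,\dots,c_r\in\pi$ are indivisible and represent distinct unoriented classes.
In particular, for $i\ne j$ no non-trivial power of $c_i$ is conjugate to a power of $c_j$.

\subsection{From logarithms to powers}

\begin{thm}
\label{transfer}
\begin{enumerate}
\item Let $v_i\in\Q\pi$, and suppose $\sum_i\Phi_{c_i,v_i}(\log)=0$ in $\hg$. Then for all $i$ and all $k\ge1$,
$$\Phi_{c_i,v_i}(s^k-1)\in\Q|c_i^k|\subset\g.$$
\item Let $w_i\in\Q\pi\otimes\Q\pi$ satisfy $(\aug\otimes\aug)w_i=0$, and suppose
$\sum_i\Psi_{c_i,w_i}(\log)=0$ in $\hg\widehat\otimes\hg$. Then for all $i$ and all $k\ge1$,
$$\Psi_{c_i,w_i}(s^k)\in|c_i^k|\otimes\g+\g\otimes|c_i^k|\subset\g\otimes\g.$$
\end{enumerate}
\end{thm}

The terms $|c_i^k|$ in the first part cannot be omitted, because $|\log xy|=|\log x|+|\log y|$.
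We prove the theorem in \S\ref{proof}, after some preparation on traces and eigenvalues.

\subsection{Traces}

Let $R_n:={\rm Hom}(\pi,GL_n(\C))$. This is an irreducible affine variety by (A5). For $\rho\in R_n$,
define a linear form $T_\rho\colon\g\to\C$ by $T_\rho|x|:=\tr\rho(x)-n$ for $x\in\pi$. It is additive
in $\rho$, and vanishes for trivial representations. We regard elements of the symmetric algebra
$\Sym\g$ as polynomial functions of a linear form $\g\to\C$.

\begin{lem}
\label{dense}
Let $\mathcal N$ be an infinite set of positive integers. If $P\in\Sym\g$ vanishes at $T_\rho$ for all $n\in\mathcal N$ and
$\rho\in R_n$, then $P=0$. The same holds for $P\in\Sym\g\otimes\Sym\g$ and the pairs $(T_\rho,T_{\rho'})$, $\rho,\rho'\in R_n$.
\end{lem}

\begin{proof}
Adding trivial summands, we see that $P$ vanishes for representations of all dimensions. Let
$\gamma_1,\dots,\gamma_m$ be the conjugacy classes occurring in $P$, and let $\Sigma\subset\C^m$ be the set of all
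vectors $(T_\rho\gamma_j)_j$. By (A1), the classes $1,\gamma_1,\dots,\gamma_m$ stay distinct in some finite quotient of $\pi$.
The characters of a finite group span its class functions, so $\Sigma$ spans $\C^m$. Being closed under addition,
$\Sigma$ contains all positive integral combinations of some basis. Hence $\Sigma$ and $\Sigma\times\Sigma$ are Zariski dense.
\end{proof}

Let $\mathcal O$ be the local ring of holomorphic germs on $R_n$ at the trivial representation, and
$\mathfrak m$ its maximal ideal. For $x\in I$ the entries of $\rho(x)$ lie in $\mathfrak m$. So the map sending $z\in\g$ to
the germ of $\rho\mapsto T_\rho z$ takes $\g(N)$ into $\mathfrak m^N$, and extends continuously to a map
$\hg\to\widehat{\mathcal O}$ into the $\mathfrak m$-adic completion. If $g$ is a convergent series, the image of $\Phi_{c,v}(g)$ is the
holomorphic germ obtained by substituting $\rho(c)$ into $g$. Now $\mathcal O\to\widehat{\mathcal O}$ is injective by Krull's
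intersection theorem. The same remarks apply to $\Psi_{c,w}(g)$, using $T_\rho\otimes T_{\rho'}$ and $R_n\times R_n$.
This gives the first assertion of the following lemma.

\begin{lem}
\label{germ}
The relations assumed in Theorem \ref{transfer} give identities of holomorphic functions near the
trivial representation, on $R_n$ and on $R_n\times R_n$ respectively. Moreover, the map $\g\to\hg$ is injective.
\end{lem}

\begin{proof}
If $z\in\g$ maps to zero, the regular function $\rho\mapsto T_\rho z$ vanishes near the trivial representation,
hence on all of the irreducible variety $R_n$. By Lemma \ref{dense}, $z=0$.
\end{proof}

\subsection{Eigenvalues}

\begin{lem}
\label{irred}
If $n$ is prime and $c\in\pi$ is non-trivial, the characteristic polynomial of $\rho(c)$ is irreducible over the function field $\C(R_n)$.
\end{lem}

\begin{proof}
First let $\pi$ be free, and let $Z\subset\C(R_n)$ be the field of conjugation invariants. By (A6), the matrix $\rho(c)$ lies in a division
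algebra of dimension $n^2$ over its center $Z$. It is not scalar, since $\pi$ has trivial center and has a faithful
representation of dimension $n$. The degree of the field $Z(\rho(c))$ over $Z$ is thus greater than $1$, at most $n$,
and a divisor of $n^2$. So it equals $n$, and the characteristic polynomial is irreducible over $Z$. Its monic factors
over $\C(R_n)$ are finite in number and are permuted by $PGL_n(\C)$, which has no proper subgroup of finite index.
Hence they have coefficients in $Z$, and the assertion follows.

Now let $S$ be closed. Choose $h\in\pi$ not commuting with $c$. By (A4) there is a surjection $q\colon\pi\to F$ onto a free group
with $q([c,h])\neq1$. Then $F$ is non-abelian and $q(c)\ne1$. The coefficients of a monic factor of the characteristic polynomial are integral
over $\C[R_n]$, so they are regular at smooth points of $R_n$. By (A5) these include the pull-backs of the irreducible
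representations of $F$, which form a dense open subset of ${\rm Hom}(F,GL_n(\C))$. A proper factorization
for $c$ would therefore give one for $q(c)$, contrary to the first case.
\end{proof}

The next lemma is a consequence of omnipotence. For related constructions, see \cite{Wise} \cite{Wil}.

\begin{lem}
\label{separate}
For each $i$ there is a finite-dimensional representation $\rho_i$ of $\pi$ such that $\rho_i(c_j)$ has finite order
for all $j\ne i$, while $\rho_i(c_i)$ has an eigenvalue of absolute value different from $1$.
\end{lem}

\begin{proof}
We may take $i=1$. For a normal subgroup $K\subset\pi$ of finite index, let $o_j$ be the order of $c_j$ in $\pi/K$, and let
$W_j\subset H_1(K;\Q)$ be the span of the $\pi$-conjugates of $c_j^{o_j}$. Then $\dim W_j\le[\pi:K]/o_j$.

We claim that there are $\eta>0$ and a normal subgroup $K_1$ of finite index such that
\begin{equation}
\label{lower}
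\dim W_1\ge\eta\,[\pi:K]/o_1\quad\text{whenever }K\subset K_1.
\end{equation}
Let $K_0\ni c_1$ be the subgroup of finite index given by (A3), and put $m:=[K_0:K]/o_1$ for $K\subset K_0$.
If $\pi$ is free, $c_1$ is a petal of a rose with fundamental group $K_0$. In the covering graph corresponding to $K$,
its preimage consists of $m$ disjoint circles. So $\dim W_1\ge m$, and we take for $K_1$ the normal core of $K_0$.

If $S$ is closed, $c_1$ is a simple closed curve on the covering surface $S_0$ corresponding to $K_0$. Each of the one or two pieces
obtained by cutting $S_0$ along it has positive genus. Hence some homomorphism $K_0\to\Z/3$ kills $c_1$ and is onto
on every piece. Let $K_1$ be the normal core of its kernel. For $K\subset K_1$, the preimage of the curve in the covering
corresponding to $K$ consists of $m$ disjoint circles, and each complementary region has at least three boundary circles.
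There are then at most $2m/3$ regions, so the circles span a subspace of dimension at least $m/3$.
In both cases (\ref{lower}) holds with $\eta=1/(3[\pi:K_0])$.

By (A2) there is $\kappa$ such that for every $e\ge1$ some finite quotient of $\pi$ gives $c_1$ the order $\kappa$, and
all other $c_j$ the order $\kappa e$. Let $K$ be the intersection of its kernel with $K_1$. Then
$o_1\le\kappa[\pi:K_1]$ and $o_j\ge\kappa e$ for $j\ge2$. For large $e$ we get $\dim W_1>\sum_{j\ge2}\dim W_j$.
So there is a homomorphism $\xi\colon K\to\Q$ vanishing on $W_2,\dots,W_r$ but not on $W_1$. Let $\rho_1$ be induced
from the character $\exp\xi$ of $K$. The matrix $\rho_1(c_j^{o_j})$ is diagonal with entries
$\exp\xi(hc_j^{o_j}h^{-1})$, $h\in\pi$, and the lemma follows.
\end{proof}

From now on $n$ is a prime larger than the dimensions of $\rho_1,\dots,\rho_r$. Let $X$ be the normalization of $R_n$
in the splitting field of the characteristic polynomials of $\rho(c_1),\dots,\rho(c_r)$, and let $\Gamma$ be the Galois group.
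Then $X$ is irreducible, and $X\to R_n$ is finite and surjective. The eigenvalues $\lambda_{i,1},\dots,\lambda_{i,n}$ of $\rho(c_i)$ are
nowhere vanishing regular functions on $X$. By Lemma \ref{irred}, for each $i$ they are distinct, non-constant,
and permuted transitively by $\Gamma$.

\begin{prop}
\label{mult}
If $m_{i,a}\in\Z$ and $\prod_{i,a}\lambda_{i,a}^{m_{i,a}}$ is constant on $X$, then $m_{i,a}$ is independent of $a$ for each $i$.
\end{prop}

\begin{proof}
The constant is $1$, as we see at a point over the trivial representation. Let $M\subset\Q^{rn}$ be the span of all such
exponent vectors. Fix $i$, and let $M_i\subset\Q^n$ be the projection of $M$ to the $i$-th block.
It is stable under $\Gamma$. A transitive permutation group of prime degree $n$ contains an $n$-cycle $\gamma$.
The subspace $U\subset\Q^n$ of vectors with sum zero is an irreducible $\Q[\gamma]$-module, because the $n$-th cyclotomic
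polynomial is irreducible. Suppose $M_i$ contains a non-constant vector $m$. Then $0\ne(\gamma-1)m\in U$, and so $M_i\supset U$.

Add trivial summands to $\rho_i$ to obtain a point of $R_n$, and choose $x\in X$ over it. For $j\neq i$ all $\lambda_{j,a}(x)$
have absolute value $1$. Hence the vector $(\log|\lambda_{i,a}(x)|)_a$ is orthogonal to $M_i$, and so to $U$.
Its entries are therefore equal. But one of them is zero, owing to the trivial summands, and another is not.
This is a contradiction.
\end{proof}

We combine this with a classical fact, which goes back to Ostrowski \cite{Os}.

\begin{lem}
\label{ostrowski}
Let $Y$ be an irreducible complex variety, $\lambda_1,\dots,\lambda_N\in\C(Y)^\times$, and $A_1,\dots,A_N\in\C(Y)$.
Suppose $\sum_jA_j\log\lambda_j=0$ on a non-empty open subset in the classical topology, for some branches of the logarithms.
Then $(A_j)_j$ is a $\C(Y)$-linear combination of vectors $m\in\Z^N$ for which $\prod_j\lambda_j^{m_j}$ is constant.
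\end{lem}

\begin{proof}
We may assume $Y$ smooth and projective. The Zariski open set where all $A_j$ and $\lambda_j^{\pm1}$ are regular is connected,
and the relation persists under analytic continuation along paths in it. Continue the relation to a neighborhood of a general
point of a prime divisor $D$, go once around $D$, and subtract. We obtain $\sum_j{\rm ord}_D(\lambda_j)A_j=0$.
As $D$ varies, these equations form a linear system with integer coefficients, whose solution space is spanned by its integral solutions.
For an integral solution $m$, the function $\prod_j\lambda_j^{m_j}$ has neither zeros nor poles, and so is constant.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
\label{proof}

The spectral projections
$$P_{i,a}:=\prod_{b\ne a}\frac{\rho(c_i)-\lambda_{i,b}}{\lambda_{i,a}-\lambda_{i,b}},\qquad 1\le a,b\le n,$$
are matrices over $\C(X)$. For $x\in\Q\pi$ put $\theta_{i,a}(x):=\tr(P_{i,a}\rho(x))$. Put also $\lambda_{i,0}:=1$ and
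$\theta_{i,0}(x):=-n\aug(x)$. Then
\begin{equation}
\label{spectral}
T_\rho|g(c_i)x|=\sum_{a=0}^ng(\lambda_{i,a})\,\theta_{i,a}(x)
\end{equation}
for polynomials $g$. For convergent series it holds at the general points of $X$ lying over a small neighborhood of the
trivial representation. These points form a non-empty open subset of $X$.

{\it Part 1.} By Lemma \ref{germ} and (\ref{spectral}), we have
$\sum_i\sum_{a=1}^n\theta_{i,a}(v_i)\log\lambda_{i,a}=0$ on an open subset of $X$. By Lemma \ref{ostrowski} and Proposition \ref{mult},
$A_i:=\theta_{i,a}(v_i)$ does not depend on $a\in\{1,\dots,n\}$. Fix $i$, and write
$z_k:=\Phi_{c_i,v_i}(s^k-1)$ and $p_k:=|c_i^k|$. Then
$$T_\rho z_k=A_i\sum_{a=1}^n(\lambda_{i,a}^k-1)=A_i\,T_\rho p_k\qquad(k\ge1).$$
Hence $z_kp_l-z_lp_k\in\Sym\g$ vanishes at $T_\rho$ for all $\rho\in R_n$. This is true for every large prime $n$,
so $z_kp_l=z_lp_k$ by Lemma \ref{dense}. For $l\ne k$, the elements $p_k$ and $p_l$ are distinct variables of the polynomial
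ring $\Sym\g$. Thus $p_k$ divides $z_k$, as required.

{\it Part 2.} We work on $X\times X$, and mark with a prime the objects belonging to the second factor. Put
$N_{i,a,b}:=(\theta_{i,a}\otimes\theta'_{i,b})(w_i)$ for $0\le a,b\le n$. By hypothesis $N_{i,0,0}=0$.
If $(a,b)\neq(0,0)$, then $\lambda_{i,a}-\lambda'_{i,b}$ is not identically zero. So for $g(1)=0$, applying (\ref{spectral}) in each factor gives
\begin{align*}
(T_\rho\otimes T_{\rho'})\Psi_{c_i,w_i}(g)
&=\sum_{(a,b)\ne(0,0)}N_{i,a,b}\,\frac{g(\lambda_{i,a})-g(\lambda'_{i,b})}{\lambda_{i,a}-\lambda'_{i,b}}\\
&=\sum_{a=1}^nA_{i,a}\,g(\lambda_{i,a})+\sum_{b=1}^nB_{i,b}\,g(\lambda'_{i,b}),
\end{align*}
where
$$A_{i,a}:=\sum_{b=0}^n\frac{N_{i,a,b}}{\lambda_{i,a}-\lambda'_{i,b}},\qquad
B_{i,b}:=\sum_{a=0}^n\frac{N_{i,a,b}}{\lambda'_{i,b}-\lambda_{i,a}}$$
are rational functions on $X\times X$ which do not involve $g$. Take $g=\log$, sum over $i$, and apply Lemmas \ref{germ} and \ref{ostrowski}.
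If a monomial in the $\lambda_{i,a}$ and $\lambda'_{i,b}$ is constant, so are its unprimed and primed parts.
Hence Proposition \ref{mult} shows that $A_i:=A_{i,a}$ and $B_i:=B_{i,b}$ are independent of $a$ and $b$.

Fix $i$, and put $Z_k:=\Psi_{c_i,w_i}(s^k)=\Psi_{c_i,w_i}(s^k-1)$. We obtain
$$(T_\rho\otimes T_{\rho'})Z_k=A_i\,T_\rho|c_i^k|+B_i\,T_{\rho'}|c_i^k|\qquad(k\ge1).$$
In the polynomial ring $\Sym\g\otimes\Sym\g$, let $p_k:=|c_i^k|\otimes1$ and $q_k:=1\otimes|c_i^k|$. For distinct $k,l,m\ge1$, the element
$$\det\begin{pmatrix}Z_k&p_k&q_k\\ Z_l&p_l&q_l\\ Z_m&p_m&q_m\end{pmatrix}$$
vanishes on $R_n\times R_n$ for every large prime $n$, so it is zero by Lemma \ref{dense}. Expanding along the first row, we find that
$Z_k(p_lq_m-p_mq_l)$ belongs to the ideal $(p_k,q_k)$. This ideal is prime and does not contain $p_lq_m-p_mq_l$. So it contains $Z_k$.
Since $Z_k$ has bidegree $(1,1)$, this is the assertion. \qed

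\section{Application to intersections of curves}

In this section $u=\sum_ia_iL(C_i)$ is a reduced combination.

\subsection{The Goldman bracket}

\begin{thm}
\label{bracket}
Let $d\in\pi$ be indivisible, with class $D$. Then $[u,|d|]=0$ if and only if no $C_i$ crosses $D$.
\end{thm}

\begin{proof}
By (\ref{Lformulas}), $[u,|d|]=\sum_i\Phi_{c_i,a_iv_i}(\log)$, where $v_i$ is given by Lemma \ref{formulas} (1).
If no $C_i$ crosses $D$, all $v_i$ are zero. Conversely, assume $[u,|d|]=0$. Fix $i$, and write $c=c_i$ and
$v_i=\sum_{\nu=1}^N\epsilon_\nu d_\nu$. Theorem \ref{transfer} (1) gives
$$\sum_{\nu=1}^N\epsilon_\nu|c^kd_\nu|\in\Q|d|+\Q|c^k|\qquad(k\ge1).$$
Let $k$ be large. By Lemma \ref{long}, the classes $|c^kd_\nu|$ are non-trivial and differ from $|d|$.
By the same lemma they differ from one another, since no two $d_\nu$ are conjugate by a power of $c$,
and from $|c^k|$, since $d_\nu\ne1$. Hence $N=0$.
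\end{proof}

\begin{cor}
\label{central}
If $\ad u=0$, in particular if $u=0$, then every $C_i$ is peripheral.
\end{cor}

\subsection{The Turaev cobracket}

The case $r=1$ of the following theorem is Conjecture 4.2.4 of \cite{KK3}.

\begin{thm}
\label{cobracket}
We have $\delta u=0$ if and only if every $C_i$ is simple. In particular, an arbitrary loop $C$ satisfies $\delta L(C)=0$
if and only if it is homotopic to a power of a simple closed curve.
\end{thm}

\begin{proof}
By (\ref{Lformulas}), $\delta u=\sum_i\Psi_{c_i,a_iw_i}(\log)$, where $w_i$ is given by Lemma \ref{formulas} (2). Note that
$(\aug\otimes\aug)w_i=0$. If every $C_i$ is simple, all $w_i$ are zero. Conversely, assume that $\delta u=0$ and that some
$C_i$ is not simple. Write $c=c_i$. By Theorem \ref{transfer} (2) and (\ref{deltapower}),
\begin{equation}
\label{survive}
\sum_{e=1}^M\epsilon_e\sum_{j=0}^{k-1}|c^jx_e|\otimes|c^{k-j}x_e^{-1}|\in|c^k|\otimes\g+\g\otimes|c^k|
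\end{equation}
for all $k\ge1$, where $M\ge1$. Let $k$ be large, and consider the term $|c^{k-1}x_1|\otimes|cx_1^{-1}|$.
Both of its factors are non-trivial, since $x_1\notin\langle c\rangle$. The second is independent of $k$, so it differs from $|c^k|$.
The first differs from $|c^k|$ by Lemma \ref{long}.

Suppose $|c^{k-1}x_1|=|c^jx_e|$ with $0\le j\le k-1$. Comparing translation lengths, we see that $j$ is also large. By Lemma \ref{long},
$c^{k-1}x_1=c^{m+j}x_ec^{-m}$ for some $m$. The double cosets being distinct, $e=1$. Thus
$x_1c^mx_1^{-1}=c^{m+j-k+1}$. As $x_1$ does not preserve the axis of $c$, this forces $m=0$ and $j=k-1$.
So the term under consideration is not cancelled by any other, which contradicts (\ref{survive}).
\end{proof}

\section{Application to generalized Dehn twists}

\subsection{Twists along weighted systems of curves}

Suppose first that $\partial S\ne\emptyset$. Let $E\subset\partial S$ be a set meeting every boundary component. For
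$p,q\in E$, let $\Q\Pi S(p,q)$ be the vector space spanned by the homotopy classes of paths from $p$ to $q$.
It is filtered by $F_N:=\gamma\,(I\pi_1(S,q))^N$, where $\gamma$ is any such path and $I\pi_1(S,q)$ is the augmentation ideal.
A free loop $\alpha$ acts on a path $\beta$ in general position by
$$\sigma(\alpha)\beta=\sum_{x\in\alpha\cap\beta}\epsilon(x;\alpha,\beta)\,\beta_{px}\alpha_x\beta_{xq},$$
where $\epsilon(x;\alpha,\beta)$ is the local intersection number. This extends to an action of $\hg$ by derivations on the completed spaces of paths,
and $|\sigma(z)y|=[z,|y|]$ for $z\in\hg$ and based loops $y$. See \cite{KK2} \S 4 and \cite{KK3} \S 4.1.

Let $u=\sum_ia_iL(C_i)$. The operators $\sigma(u)$ and $\ad u$ preserve the filtrations. On the graded quotients they act
through the derivation induced by the endomorphism
$$H_1(S;\Q)\to H_1(S;\Q),\qquad Y\mapsto\sum_ia_i([C_i]\cdot Y)[C_i].$$
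We call $u$ {\it admissible} if this endomorphism is nilpotent. Then $\sigma(u)$ and $\ad u$ are nilpotent modulo each term of the
filtration, so their exponentials converge, and they are recovered from their exponentials by the logarithm. Admissibility holds whenever
all the algebraic intersection numbers $[C_i]\cdot[C_j]$ vanish, and in particular when $r=1$.

\begin{dfn}
{\rm For admissible $u$, let $t(u):=\exp\sigma(u)$ if $\partial S\neq\emptyset$, and $t(u):=\exp\ad u\in{\rm Aut}(\hg)$ if
$\partial S=\emptyset$. We say that $t(u)$ is {\it realized by a diffeomorphism} if it is induced by an orientation preserving
diffeomorphism of $S$ which is the identity on $\partial S$. For a loop $C$ and $a\in\Q$, we write $t_C^a:=t(aL(C))$.}
\end{dfn}

If $C$ is simple, $t_C$ is induced by the right handed Dehn twist along $C$ (\cite{KK2} Theorem 5.2.1; for $\partial S=\emptyset$, remove a disk
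and project). For surfaces without boundary, Massuyeau and Turaev \cite{MT} define $t_C$ as an outer automorphism of the Malcev
completion. Our definition retains only the action on conjugacy classes, which makes non-realizability a stronger statement.
A loop around a puncture acts trivially, so we may discard such loops from $u$.

\subsection{The realizable twists}

\begin{thm}
\label{main}
Let $u=\sum_{i=1}^ra_iL(C_i)$ be an admissible reduced combination in which no $C_i$ is a loop around a puncture.
Then $t(u)$ is realized by a diffeomorphism if and only if the $C_i$ are represented by mutually disjoint
simple closed curves and all $a_i$ are integers. In that case $t(u)$ is the product of Dehn twists $t_{C_1}^{a_1}\cdots t_{C_r}^{a_r}$.
\end{thm}

Since $L(D^m)=m^2L(D)$, the case $r=1$ gives the conjecture stated in the introduction.

\begin{cor}
\label{single}
Let $C$ be any loop on $S$. The generalized Dehn twist $t_C$ is realized by a diffeomorphism if and only if $C$ is homotopic to a
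power of a simple closed curve. For all other $C$, no $t_C^a$ with $a\in\Q\setminus\{0\}$ is realized by a diffeomorphism.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
If the $C_i$ are simple and disjoint, the $L(C_i)$ commute, and $t(u)=\prod_it_{C_i}^{a_i}$. This proves the sufficiency.
Conversely, suppose $t(u)$ is induced by $\varphi$. Whether or not $\partial S$ is empty, $\varphi$ acts on $\hg$ as $\exp\ad u$.

{\it Step 1. The $C_i$ are simple and disjoint.} Since $[u,u]=0$, we have $\varphi(u)=u$, that is,
$$\sum_ia_iL(\varphi(C_i))-\sum_ia_iL(C_i)=0.$$
Collect the terms with equal classes. By Corollary \ref{central}, only peripheral classes can remain. Hence $\varphi$ permutes the
non-peripheral $C_i$, and some power $\varphi^m$, $m\ge1$, fixes each of them with its orientation. For such a class $C_j$ we get
$\exp(m\ad u)|c_j|=|c_j|$. Taking the logarithm gives $[u,|c_j|]=0$. By Theorem \ref{bracket}, no $C_i$ crosses $C_j$, and this
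includes $i=j$. As peripheral classes cross nothing, we may represent $C_1,\dots,C_r$ by disjoint simple closed curves.

{\it Step 2. The diffeomorphism $\varphi$ is a product of twists.} If a loop $d$ avoids $\bigcup_iC_i$, then $[u,|d|]=0$, so $\varphi|d|=|d|$ in $\hg$.
By Lemma \ref{germ}, $\varphi$ fixes the oriented free homotopy class of $d$. In particular it fixes every puncture and every
oriented class $C_i$. After an isotopy relative to $\partial S$, it is the identity on the non-peripheral $C_i$, and it preserves their sides.

Let $P$ be a piece obtained by cutting $S$ along the non-peripheral $C_i$. Then $\chi(P)<0$, the group $\pi_1(P)$ is free, and $\varphi$ induces a
diffeomorphism of $P$ fixing $\partial P$ pointwise. It fixes the classes of loops homotopic into the boundary or into a puncture of $P$. Two other essential loops of $P$
which are freely homotopic in $S$ have the same geodesic, and so are freely homotopic in $P$. Thus $\varphi$ fixes every free homotopy class in $P$.
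By (A7), it is a product of Dehn twists along $\partial P$. It follows that $t(u)=t(u')$, where $u'=\sum_Dn_DL(D)$, $n_D\in\Z$, and $D$ runs over the
non-peripheral $C_i$ and the components of $\partial S$.

{\it Step 3. The $a_i$ are integers.} Taking logarithms, we have $\ad(u-u')=0$, and $\sigma(u-u')=0$ if $\partial S\ne\emptyset$.
Collect the terms of $u-u'$. By Corollary \ref{central}, what remains has the form $\sum_jb_jL(\partial_jS)$, where the $\partial_jS$ are the boundary
components. It suffices to show that each $b_j$ is zero. Take $p\in E\cap\partial_jS$, and let $\zeta\in\pi_1(S,p)$ be the boundary loop. For all $x\in\pi_1(S,p)$,
$$0=\sigma(u-u')x=\pm b_j\big(x\log\zeta-(\log\zeta)x\big).$$
If $b_j\ne0$, then $\zeta=\exp\log\zeta$ commutes with every $x$. This is impossible, because the non-abelian free group $\pi_1(S,p)$
embeds in its completed group ring. Hence $a_i=n_{C_i}\in\Z$ for all $i$.
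\end{proof}

Theorem \ref{main} covers products of twists along mutually disjoint loops, simple or not. Our method does not answer the following question about general products.

\begin{quest}
Let $C$ and $D$ be distinct non-simple indivisible loops which cross. Can a non-trivial reduced word in $t_C$ and $t_D$ be realized by a diffeomorphism?
\end{quest}

\subsection{Nilpotent quotients and the Johnson image}

In this subsection $S$ is compact, $\partial S\neq\emptyset$, and $E$ has one point on each boundary component.
We combine Theorem \ref{cobracket} with the obstructions of \cite{KK3}.

\begin{cor}
\label{finite}
Let $u$ be an admissible reduced combination in which some $C_i$ is not simple. Then there is $N$ such that, for every
$a\in\Q\setminus\{0\}$, no mapping class acts as $t(au)$ on all the quotients $\Q\Pi S(p,q)/F_N$, $p,q\in E$.
\end{cor}

\begin{proof}
We follow the proof of \cite{KK3} Proposition 4.2.2, keeping track of the filtration. The self intersection map
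$\mu\colon\Q\Pi S(p,q)\to\Q\Pi S(p,q)\otimes\g$ of \cite{KK3} commutes with mapping classes and sends $F_N$ into $F_{N-2}$
(\cite{KK3} Proposition 3.4.2). Put $\sigma':=\sigma(u)\otimes1+1\otimes\ad u$. Suppose a mapping class agrees with $t(au)$ modulo $F_N$.
Then it agrees with $\exp(a\ad u)$ on $\g/\g(N)$, and so
$$\mu\exp(ma\,\sigma(u))\equiv\exp(ma\,\sigma')\mu\pmod{F_{N-2}}$$
for all $m\in\Z$. Both sides are polynomial in $m$, and their linear terms give $\mu\sigma(u)\equiv\sigma'\mu$.
If this happens for arbitrarily large $N$, then $\mu\sigma(u)=\sigma'\mu$. By the compatibility of $\mu$ with $\sigma$ (\cite{KK3} Proposition 2.2.3),
the difference of the two sides is, up to sign, the operator obtained by applying $\sigma$ to the first factor of $\delta u$.
Since $\sigma$ is injective on $\hg$ (\cite{KK2} Theorem 6.2.1), we get $\delta u=0$. This contradicts Theorem \ref{cobracket}.
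\end{proof}

Let $\mathcal I(S,E)$ be the group of mapping classes acting trivially on $H_1(S,E;\Z)$. The geometric Johnson homomorphism
$\tau\colon\mathcal I(S,E)\to\hg$ is characterized by $\varphi=\exp\sigma(\tau(\varphi))$, and it satisfies $\delta\circ\tau=0$
(\cite{KK3} Theorem 5.2.1). For combinations of the elements $L(C)$, this constraint is the only one.

\begin{cor}
\label{johnson}
Let $u$ be a reduced combination of null-homologous loops. The following are equivalent:
{\rm (i)} $u$ lies in the closed linear span of the image of $\tau$; {\rm (ii)} $\delta u=0$; {\rm (iii)} every $C_i$ is simple.
\end{cor}

\begin{proof}
Since $\delta$ is continuous, (i) implies (ii). By Theorem \ref{cobracket}, (ii) implies (iii). If $C_i$ is simple and null-homologous,
then $t_{C_i}\in\mathcal I(S,E)$ and $\tau(t_{C_i})=L(C_i)$. So (iii) implies (i).
\end{proof}

\appendix

\section{Results on free groups and surface groups}

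Here are the results quoted as (A1)--(A7). The group $\pi=\pi_1(S)$ is as in \S\ref{sec:GT}.

\begin{enumerate}
\item[(A1)] {\it Conjugacy separability} \cite{St1} \cite{St2}. Finitely many pairwise non-conjugate elements of $\pi$ remain
pairwise non-conjugate in some finite quotient.

\item[(A2)] {\it Omnipotence} (\cite{Wise} for free groups, \cite{Baj} \cite{Wil} for closed surfaces). Let $c_1,\dots,c_r\in\pi$ be non-trivial
elements, no two of which have conjugate non-trivial powers. There is $\kappa\ge1$ such that, for any positive integers
$e_1,\dots,e_r$, there is a finite quotient of $\pi$ in which each $c_i$ has order $\kappa e_i$.

\item[(A3)] {\it Theorems of Hall and Scott} \cite{Ha} \cite{Sc}. Let $c\in\pi$ be non-trivial. If $\pi$ is free, $c$ belongs to a free basis of a subgroup $K_0$ of
finite index. If $S$ is closed, $c$ belongs to a subgroup $K_0$ of finite index, and is represented by a simple closed curve on the corresponding covering surface.

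\item[(A4)] {\it Residual freeness} \cite{Bau}. Each non-trivial element of $\pi$ has non-trivial image under some homomorphism to a free group.

\item[(A5)] {\it Representation varieties.} The variety ${\rm Hom}(\pi,GL_n(\C))$ is irreducible, and it is smooth at irreducible representations.
This is clear for free groups. For closed surfaces, see \cite{RBC} and \cite{Go1} respectively.

\item[(A6)] {\it Generic matrices} (Amitsur and Procesi; see \cite{Fo}). Let $m\ge2$, let $\mathbb K$ be the function field of $GL_n(\C)^m$, and
let $Z\subset\mathbb K$ be the field of invariants of simultaneous conjugation. The $Z$-subalgebra of $M_n(\mathbb K)$ generated by the $m$ generic matrices is a division
algebra of dimension $n^2$ over its center $Z$.

\item[(A7)] Let $P$ be a surface as in \S\ref{sec:GT} with free fundamental group. An orientation preserving diffeomorphism of $P$ which fixes $\partial P$ pointwise
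and fixes every oriented free homotopy class is isotopic, relative to $\partial P$, to a product of Dehn twists along boundary components.
Indeed it induces an inner automorphism of $\pi_1(P)$ by \cite{Gr}, and is therefore isotopic to the identity if the boundary is allowed to move; see \cite{FM}.
\end{enumerate}

\end{document}
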